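# A short proof that composite knots have no purely cosmetic surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao proved that distinct Dehn surgeries on a composite knot in $S^3$ never give the same oriented manifold. His proof combines Heegaard Floer restrictions on the slopes with a case analysis of JSJ decompositions. We give a short proof that uses neither. Apart from the Gordon–Luecke theorem, which Tao also uses, it needs only textbook 3-manifold topology. It also shows that an orientation-reversing homeomorphism forces the two slopes to be opposite.

## 1. Introduction

Write $S^3_r(J)$ for the oriented manifold obtained by $r$-surgery on a knot $J\subset S^3$.

**Theorem.** *Let $J=K_1\#K_2$, where $K_1$ and $K_2$ are nontrivial knots, not necessarily prime. Let $r,s\in\mathbb Q\cup\{\infty\}$ be distinct. If $h\colon S^3_r(J)\to S^3_s(J)$ is a homeomorphism, then $h$ reverses orientation and $s=-r$.*

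In particular, composite knots satisfy Gordon's purely cosmetic surgery conjecture [Go2]. This is the main theorem of Tao [T].

**Previous results.** Building on Ni and Wu [NW], Hanselman [Han] used Heegaard Floer homology to show that a purely cosmetic pair of slopes on a nontrivial knot is $\{\pm2\}$ or $\{\pm1/q\}$. Tao starts from this result. He then treats several cases, according to the slope, the number of prime summands and the geometry of a neighbouring JSJ piece. He uses Budney's description of the JSJ pieces of knot exteriors, mapping class groups of Seifert manifolds, and the Gordon–Luecke theorem.

Daemi, Lidman and Miller Eismeier [DLM] used filtered instanton homology to reduce the conjecture to the slopes $\pm2$ on genus two knots with trivial Alexander polynomial. This removes most of Tao's cases, at the price of a second Floer theory. Ren's reduction of the conjecture to hyperbolic knots [R] uses both [DLM] and Tao's theorem. A 2026 preprint [O] presents a proof of the whole conjecture, starting from [DLM] and adding a long gauge-theoretic argument. All these routes to Tao's theorem depend on [Han].

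**What is new.** The proof below uses no Floer homology, no JSJ decomposition, no hyperbolic geometry and no mapping class groups. It needs no prior restriction on the slopes, and it does not distinguish the number or type of the summands. It also gives the orientation-reversing conclusion, which the results above do not cover.

The idea is as follows. A knot exterior $X$ inside a closed oriented 3-manifold has a numerical invariant: the slope on $\partial X$ that bounds rationally outside $X$. The manifold $S^3_r(J)$ contains two *disjoint* knot exteriors with invariant $r$, one for each summand. Once we move the boundaries of their images off the surgery solid torus of $S^3_s(J)$, that solid torus lies in at most one image. The other image is the exterior of a companion of $J$, so its invariant is $s/w^2$ for an integer $w$. Comparing sizes gives $w^2=1$. We never need to determine where $h$ sends the piece containing the surgery solid torus, which is the main labour in [T].

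**Credit for the ingredients.** The decomposition (2) below and the use of Gordon–Luecke to transport slopes both appear in [T]. Lemma 1 is Gordon's winding number computation [Go1, Lemma 3.3], and Lemma 2 is classical. We prove both here. Ren [R, Claim 8] also compares null-homologous slopes on a torus, and Lackenby [L] and Sorya [S] use related arguments for characterizing slopes.

## 2. Conventions and quoted results

We work in the smooth category, which loses nothing in dimension three. The exterior of a knot $K$ is $E(K)$, with standardly oriented meridian and longitude $\mu_K,\lambda_K$. The class $p\mu_K+q\lambda_K$ has slope $p/q$. We quote three theorems.

**(GL)** (Gordon–Luecke [GL, Theorem 2].) *Nontrivial surgery on a nontrivial knot never gives $S^3$.*

Hence, for nontrivial $K$, a homeomorphism $E(K)\to E(K')$ sends $\mu_K$ to $\pm\mu_{K'}$. It sends $\lambda_K$ to $\pm\lambda_{K'}$ for homological reasons. The two signs agree exactly when it preserves orientation.

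**(A)** (Alexander [A].) *Every torus in $S^3$ bounds a solid torus on at least one side.*

**(W)** (Waldhausen [W]; see [Hat, §1.2].) *In a compact, connected, orientable, irreducible Seifert manifold, a two-sided incompressible and boundary-incompressible surface, not necessarily connected, is isotopic to one that is vertical (a union of regular fibres) or horizontal (transverse to all fibres).*

We also use the usual innermost-circle and outermost-arc arguments, as in [Hat, §1.2]. In an irreducible manifold bounded by tori, a properly embedded incompressible annulus that is not boundary-parallel is boundary-incompressible. We call such an annulus *essential*.

## 3. The slope of an embedded knot exterior

Let $M$ be a closed oriented 3-manifold, and let $X\subset M$ be a submanifold homeomorphic to the exterior of a nontrivial knot. Identify $X$ with some $E(K)$, preserving orientation. This labels the slopes on $\partial X$ by $\mathbb Q\cup\{\infty\}$, and by (GL) the labels do not depend on the identification.

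By Poincaré–Lefschetz duality, exactly one slope on $\partial X$ vanishes in $H_1(M\setminus\operatorname{int}X;\mathbb Q)$. Call it $\rho(M,X)$. If $h\colon M\to M'$ is a homeomorphism of degree $\varepsilon=\pm1$, then (GL) gives

$$\rho(M',h(X))=\varepsilon\,\rho(M,X).\tag{1}$$

**Lemma 1.** *Let $X\subset\operatorname{int}E(J)$ be homeomorphic to the exterior of a nontrivial knot. Then $N=S^3\setminus\operatorname{int}X$ is a solid torus. If $J$ has winding number $w$ in $N$, then for every nonzero $s\in\mathbb Q$,*

$$\rho(S^3_s(J),X)=s/w^2,$$

*where $s/0$ means $\infty$.*

*Proof.* Since $X$ is not a solid torus, $N$ is one by (A). Thus $X=E(C)$, where $C$ is the core of $N$. The Mayer–Vietoris sequence of $S^3=N\cup E(J)$ gives

$$H_1(N\cap E(J))\cong H_1(N)\oplus H_1(E(J))=\mathbb Z^2.$$

The coordinates of a curve are its winding number in $N$ and its linking number with $J$. So

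$$\mu_J=(0,1),\qquad \lambda_J=(w,0),\qquad \mu_C=(0,w),\qquad \lambda_C=(1,0).$$

Writing $s=p/q$, we obtain

$$p\mu_C+qw^2\lambda_C=w\,(p\mu_J+q\lambda_J).$$

The right side vanishes once the surgery solid torus is attached to $N\cap E(J)$. The left side is a nonzero class on $\partial X$, of slope $s/w^2$. ∎

## 4. Moving tori off the surgery solid torus

The next lemma is needed only to control one possible exceptional slope.

**Lemma 2.** *All essential annuli in the exterior $X$ of a nontrivial knot have the same boundary slope.*

*Proof.* Suppose that essential annuli $A$ and $B$ have different slopes. Make their boundaries intersect minimally. By the innermost-circle and outermost-arc arguments, we may assume that $A\cap B$ is a nonempty family of arcs, each spanning both annuli.

The curves $\partial A$ cut $\partial X$ into annuli $A_1$ and $A_2$. Closed surfaces in $S^3$ are orientable and separating. So $A$ cuts $X$ into pieces $U_1$ and $U_2$, where $\partial U_j=A\cup A_j$ is a torus. Let $c$ be the core curve of $A$.

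The arcs cut $B$ into rectangles, lying alternately in $U_1$ and $U_2$. The boundary of a rectangle in $U_j$ is a simple closed curve that crosses $A,A_j,A,A_j$ in turn. Its class in $H_1(\partial U_j)$ is therefore primitive and has intersection number $\pm2$ with $c$, so it equals $[c]$ modulo $2$.

Thus $c$ vanishes in both $H_1(U_1;\mathbb Z/2)$ and $H_1(U_2;\mathbb Z/2)$. The Mayer–Vietoris sequence of $X=U_1\cup_AU_2$ now gives $H_2(X;\mathbb Z/2)\neq0$, which is false for a knot exterior. ∎

A sphere exhibiting $J=K_1\#K_2$ meets $E(J)$ in an annulus with meridional boundary. A regular neighbourhood in $E(J)$ of the union of this annulus and $\partial E(J)$ is $P\times S^1$, where $P$ is a pair of pants. This gives the standard decomposition

$$E(J)=X_1\cup(P\times S^1)\cup X_2.\tag{2}$$

Here $X_1$ and $X_2$ are disjoint, and $X_i$ is the exterior in $S^3$ of a copy of $K_i$. On all three boundary tori, the circle fibres are meridians. Orient the knots so that these meridians represent the same class $\mu$, and write $\lambda_i$ for the longitude of $X_i$. Then $H_1(P\times S^1)$ has basis $\mu,\lambda_1,\lambda_2$, and $\lambda_J=\lambda_1+\lambda_2$.

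The meridian of $X_i$ links $J$ once, so $J$ has winding number one in $S^3\setminus\operatorname{int}X_i$. By Lemma 1,

$$\rho(S^3_r(J),X_1)=\rho(S^3_r(J),X_2)=r\qquad(r\in\mathbb Q,\ r\ne0).\tag{3}$$

**Lemma 3.**

(a) *For every $s\in\mathbb Q$, the tori $\partial X_1$ and $\partial X_2$ are incompressible in $S^3_s(J)$.*

(b) *For every $s\in\mathbb Q$ with at most one exception, any finite union $F$ of disjoint incompressible tori in $S^3_s(J)$ can be isotoped into $\operatorname{int}E(J)$. The exceptional slope, if there is one, is an integer.*

*Proof.* Write $s=p/q$ in lowest terms with $q\geq1$, and let $V$ be the surgery solid torus. Since $s$ is not the fibre slope, the circle fibration extends to a Seifert fibration of

$$W=(P\times S^1)\cup V,$$

in which the core of $V$ has multiplicity $q$. The base orbifold is an annulus with one cone point of order $q$, so its Euler characteristic is $1/q-1$.

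As a Seifert manifold with two boundary components, $W$ is irreducible and has incompressible boundary. The nontrivial knot exteriors $X_1$ and $X_2$ have the same two properties. Hence $S^3_s(J)=X_1\cup W\cup X_2$ is irreducible, and $\partial W=\partial X_1\cup\partial X_2$ is incompressible in it. This proves (a).

For (b), isotope $F$ to meet $\partial W$ transversely in as few circles as possible. By the innermost-circle argument, each circle is essential in both surfaces. So the pieces of $F$ in $X_1$, $W$ and $X_2$ are incompressible tori and annuli. By minimality no annulus is boundary-parallel, so all the annuli are essential. By (W), we may assume that $F\cap W$ is empty, vertical or horizontal.

If $F\cap W$ is empty or vertical, then $F$ misses the core of $V$, after a small perturbation if necessary. We can then push $F$ radially out of $V$, as required.

Otherwise, let $H$ be a component of the horizontal surface $F\cap W$. It is an orbifold cover of the base, and $\chi(H)=0$. Hence $q=1$, so $s$ is an integer. Moreover $H$ meets both components of $\partial W$, so it is an annulus with one end on each $\partial X_i$.

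Let $a_i$ be the slope of the end on $\partial X_i$. It is finite, because the end is transverse to the meridional fibres. This end is also a boundary curve of an essential annulus in $F\cap X_i$. By Lemma 2, therefore, $a_i$ depends only on $K_i$, and not on $s$ or $F$.

The space $H_1(W;\mathbb Q)$ has basis $\mu,\lambda_1$, and the surgery imposes the relation $s\mu+\lambda_1+\lambda_2=0$. The two ends of $H$ are homologous, so the classes

$$a_1\mu+\lambda_1\qquad\text{and}\qquad a_2\mu+\lambda_2=(a_2-s)\mu-\lambda_1$$

are proportional. Thus $s=a_1+a_2$, and the horizontal case occurs for at most one slope. ∎

## 5. Proof of the theorem

Let $r\ne s$, and let $h\colon S^3_r(J)\to S^3_s(J)$ be a homeomorphism of degree $\varepsilon=\pm1$. By (GL), neither slope is $\infty$. Since $H_1(S^3_{p/q}(J))\cong\mathbb Z/p\mathbb Z$, the numerators of $r$ and $s$ agree up to sign. In particular, neither slope is $0$.

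Exchanging $r$ and $s$ and inverting $h$ if necessary, we may assume that

$$|s|\le|r|\quad\text{and}\quad s\text{ is not the exceptional slope of Lemma 3.}$$

Indeed, if the absolute values differ, then the slope of smaller absolute value has the larger denominator, so it is not an integer. If they agree, then either slope may serve as $s$, and at most one of the two is exceptional.

By Lemma 3(a), $h(\partial X_1)$ and $h(\partial X_2)$ are disjoint incompressible tori in $S^3_s(J)$. By Lemma 3(b), we may isotope $h$ so that both miss the surgery solid torus $V$. Since $V$ is connected, each $h(X_i)$ either contains $V$ or is disjoint from it. The sets $h(X_1)$ and $h(X_2)$ are disjoint, so they cannot both contain $V$. Hence $h(X_i)\subset\operatorname{int}E(J)$ for some $i$.

Now (3), (1) and Lemma 1 give

$$\varepsilon r=\varepsilon\,\rho(S^3_r(J),X_i)=\rho(S^3_s(J),h(X_i))=\frac{s}{w^2}$$

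for some integer $w$. Since $0<|s|\le|r|<\infty$, this forces $w^2=1$, so $s=\varepsilon r$. As $r\neq s$, we conclude that $\varepsilon=-1$ and $s=-r$. ∎

The remaining possibility does occur. If $J$ is an amphichiral composite knot, such as the square knot, then $S^3_r(J)$ and $S^3_{-r}(J)$ are orientation-reversingly homeomorphic for every $r$.
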